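\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\newtheorem*{ThmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Parabolic cut sets and tree systems]{Parabolic cut sets and tree systems of Bowditch boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Srivastava showed that inseparable parabolic cut pairs in a Bowditch boundary come from gluing smaller boundaries in the pattern of a tree. We prove this for finite parabolic cut sets of every size, with no inseparability assumption, and we show that it fails for infinite ones.

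We allow the boundaries to be glued along closed sets of any size that may overlap, and we find the exact condition under which the result is a Bowditch boundary. Every splitting over relatively quasiconvex subgroups arises from such a gluing. For finite gluing sets we determine exactly when the resulting boundary is connected without cut points, and for pairs, exactly when they are inseparable.
\end{abstract}

\subjclass[2020]{20F67, 20E08}
\maketitle

\section{Introduction}

The sets that separate the boundary of a hyperbolic group carry information about its splittings. For instance, Bowditch \cite{Bow98} recovers the JSJ decomposition of a one-ended hyperbolic group from cut pairs. For a relatively hyperbolic pair $(G,\P)$, cut points and loxodromic cut pairs of the Bowditch boundary $\partial(G,\P)$ detect splittings relative to $\P$ in a similar way \cite{DH,HH}. Hruska--Walsh \cite{HW} found boundaries with cut pairs of another kind, made of two parabolic points. These come from splittings in which the peripheral subgroups are not elliptic.

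Srivastava \cite{Sri} explains this phenomenon. Given a splitting over finite groups and a \emph{signature}, which glues the boundaries of the vertex groups along pairs of parabolic points, Srivastava obtains a relatively hyperbolic pair and describes its boundary. If the vertex boundaries are connected without cut points, the glued pairs are inseparable cut pairs \cite[Theorems A and E]{Sri}. Conversely, inseparable parabolic cut pairs in a connected boundary without cut points come from a signature \cite[Theorem B]{Sri}. This leaves out larger cut sets, separable ones, and infinite edge groups. The two directions also do not match, since the converse can produce disconnected vertex boundaries. We address each of these points.

A \emph{tree system} $\Theta$ consists of compact spaces $M_v$ indexed by the vertices of a tree $T$, glued along nonempty closed edge spaces $M_e$ to form a set $M_T$. Suppose $G$ acts on $\Theta$ and $T/G$ is finite. Roughly, $\Theta$ is \emph{geometric} if $M_v$ is a Bowditch boundary of $G_v$, the edge groups are relatively quasiconvex in the vertex groups, and $M_e$ is the limit set of $G_e$ together with finitely many $G_e$--orbits of parabolic points (Definition~\ref{geometric}). For finite edge groups this is a signature with no restriction on sizes or overlaps. The vertex and edge spaces containing a given parabolic point form its \emph{parabolic tree}.

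We call $\Theta$ \emph{tapering} if the edge spaces along a ray never have two common points. In that case $M_T$ has a natural compactification $M_\Theta$, the \emph{limit} of $\Theta$. Each edge space cuts the limit into two closed \emph{halves}.

\begin{ThmA}[Combining boundaries]
Let $\Theta$ be a geometric tree system for a countable group $G$, with $|M_T|\geq 3$. The following are equivalent.
\begin{enumerate}
\item $\Theta$ is tapering.
\item For some $k$, no segment of length $k$ in $T$ lies in two parabolic trees or is fixed pointwise by a loxodromic element of one of its vertex groups.
\item $G$ has a Bowditch boundary $M$ for which the edge groups are relatively quasiconvex, with an equivariant injection $M_T\to M$ that sends parabolic points to parabolic points and induces continuous maps $G_v\sqcup M_v\to G\sqcup M$.
\end{enumerate}
When they hold, $G$ is hyperbolic relative to the family $\P$ of stabilizers of the parabolic points of $M_T$, and $\partial(G,\P)=M_\Theta$.
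\end{ThmA}

The construction accounts for all splittings over relatively quasiconvex subgroups, whether or not they are relative to $\P$.

\begin{ThmB}[Decomposing boundaries]
Let $(G,\P)$ be relatively hyperbolic, where $G$ is finitely generated and $M=\partial(G,\P)$ has no isolated points. Let $G$ act minimally and without inversions on a tree $T$ with at least one edge. If $M$ is connected, then $M$ is equivariantly the limit of a tapering geometric tree system over $T$ if and only if the edge groups are relatively quasiconvex. For disconnected $M$ the same holds after adding the trivial subgroup to $\P$.
\end{ThmB}

We next start from the topology of the boundary. A \emph{parabolic cut set} is a finite separating set of parabolic points, none of which is a cut point. The last requirement is the one made in the usual definition of a cut pair.

\begin{ThmC}[Characterizing parabolic cut sets]
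Let $G$ be finitely generated, and suppose $M=\partial(G,\P)$ is connected and has a parabolic cut set with at most $n$ points. Then $M$ is equivariantly the limit of a tapering geometric tree system with the following properties.
\begin{enumerate}
\item The edge groups are finite, and the edge spaces are parabolic cut sets with at most $n$ points.
\item Let $S$ be any parabolic cut set with $|S|\leq n$. Up to finitely many parabolic points, each component of $M\setminus S$ is a finite Boolean combination of halves whose edge spaces have at most $|S|$ points.
\end{enumerate}
In particular, two conical points separated by $S$ are separated by an edge space with at most $|S|$ points.
\end{ThmC}

Thus one finite graph of groups accounts for all parabolic cut sets of size at most $n$. The cut sets may cross one another, and $M$ may have cut points elsewhere. Finiteness cannot be dropped: a convergent sequence of parabolic points can separate the boundary of a group that does not split at all (Example~\ref{triangle}).

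Finally, we replace the sufficient condition in \cite[Theorem A]{Sri} by an exact one. In that setting $T$ is bipartite with no vertex of valence one. A red vertex $w$ has a two-point space $M_w$, which is also the space of each edge at $w$. Two edge spaces at a white vertex $v$ share at most one point. The \emph{kettlebell space} $M_v^*$ of \cite{Sri} is $M_v$ with a null family of arcs attached, one joining the two points of each edge space at $v$. Deleting the open arc belonging to $e$ leaves $M_v^*(e)$.

\begin{ThmD}[Creating parabolic cut pairs]
Let $(G,\P)$ be obtained from a signature of pairs as above.
\begin{enumerate}
\item $\partial(G,\P)$ is connected without cut points if and only if $M_v^*$ is connected without cut points for every white vertex $v$.
\item In that case each $M_w$ is a parabolic cut pair. It fails to be inseparable if and only if $w$ has valence two and, for both edges $e=(w,v)$, some point of $M_v$ separates the two points of $M_w$ in $M_v^*(e)$.
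\end{enumerate}
\end{ThmD}

Once edge spaces may have three points, no condition on the individual vertex spaces and the edge spaces inside them can decide whether there are cut points (Example~\ref{free}). For finite edge spaces of any size, Theorem~\ref{recursion} decides this by a recursion of bounded length.

Theorem~A follows the strategy of Dahmani \cite{Dah03}, who glues boundaries and applies Yaman's theorem \cite{Yam} for acylindrical splittings over fully quasiconvex subgroups. Tomar \cite{Tom} extends that construction to relatively acylindrical splittings. His theorem and those of \cite{Sri} are the closest predecessors of Theorem~A. Dahmani and Tomar glue along limit sets of edge groups. The additional parabolic points in our edge spaces are needed for Theorems B and C. Other criteria for relative hyperbolicity of graphs of groups appear in \cite{MR,BW,Gau}, and \cite[Remark 3.6]{Sri} notes one for finite edge spaces that overlap in at most one point. Limits of tree systems were constructed by \'Swi\k{a}tkowski \cite{Swi} for disjoint edge spaces and in \cite{Sri} for pairs. Haulmark--Manning \cite{HM}, extending work of Cashen--Macura \cite{CM}, build actions on cube complexes and trees from given families of cut sets.

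\subsection{Outline of the paper}
Section~\ref{sec:prelim} contains background and a separation lemma. Section~\ref{sec:limit} constructs and characterizes the limit of a tree system. Sections \ref{sec:comb}, \ref{sec:split}, \ref{sec:cuts} and \ref{sec:conn} prove Theorems A, B, C and D, respectively.

\section{Preliminaries}\label{sec:prelim}

Groups and trees are countable. A \emph{compactum} is a compact metrizable space, and $d$ denotes a compatible metric. An indexed family of subsets is \emph{null} if, for each $\epsilon>0$, only finitely many indices give diameter greater than $\epsilon$. We use two consequences without comment. A sequence of nonempty members of a null family has a subsequence that is constant or converges to a point. The union of a compact set $K$ with a null family of compact sets meeting $K$ is compact.

\subsection{Relatively hyperbolic groups}
We use the dynamical definition, in a form that allows finite peripheral subgroups and finite boundaries as in \cite{Sri}.

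\begin{defn}
Let $G$ act on a nonempty compactum $M$. A \emph{convergence compactification} is an invariant compact metrizable topology on $G\sqcup M$, extending that of $M$, in which the points of $G$ are isolated and the following holds for $a,r\in M$ and $x_n,x\in G\sqcup M$:
\begin{equation}\tag{C}
g_n\to a,\quad g_n^{-1}\to r,\quad x_n\to x\neq r\qquad\Longrightarrow\qquad g_nx_n\to a.
\end{equation}
A point $z\in M$ is \emph{conical} if there is a sequence $g_n\to a\in M$ with $g_nz\to b\neq a$. This forces $g_n^{-1}\to z$. Let $\Lambda$ be the set of points that are not conical.

The compactification is \emph{geometrically finite} if $\Lambda/G$ is finite and each $p\in\Lambda$ admits a compact set $K_p$ with $G_pK_p=M\setminus\{p\}$. We then call the points of $\Lambda$ \emph{parabolic}, put $\P=(G_p)_{p\in\Lambda}$, and say that $(G,\P)$ is \emph{relatively hyperbolic} with \emph{Bowditch boundary} $\partial(G,\P)=M$.
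\end{defn}

When we write $g_n\to a$, the limit is in $M$. If $p$ is parabolic, then $g_n\to a$ implies $g_np\to a$. In particular, distinct elements of $G_p$ converge to $p$. The \emph{limit set} of $H\leq G$ is $L(H)=\overline H\cap M$, and $g$ is \emph{loxodromic} if $|L(\langle g\rangle)|=2$. We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $|M|\geq3$, a convergence compactification exists if and only if $G$ acts properly on distinct triples, and it is then unique \cite{Bow99,Ger}.
\item[(F2)] A subgroup with at least two limit points contains a loxodromic element, and one with exactly two is two-ended \cite{Tuk94}. A point whose stabilizer is infinite and has no loxodromic element is not conical \cite[Theorem 3A]{Tuk98}.
\item[(F3)] In the geometrically finite case, if $|L(G)|\geq2$, then $G$ acts properly on a proper hyperbolic geodesic space whose boundary is equivariantly $L(G)$. See \cite{Yam}, and \cite[\S5]{Hru} for countable groups.
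\end{enumerate}
So $L(G)$ is the classical boundary of $G$ relative to the infinite members of $\P$. The points of $M\setminus L(G)$ are parabolic with finite stabilizer, and hence isolated. Conversely, finitely many orbits $G/F$ with $F$ finite may be added to a boundary, with $g_nF\to a$ whenever $g_n\to a$. This gives the spaces $\Delta K$ of \cite{Bow12} used in \cite{Sri}. Adding the trivial subgroup to $\P$ replaces $M$ by $G\sqcup M$.

\begin{thm}[\cite{DH}]\label{DH}
A connected Bowditch boundary is locally connected, and its cut points are parabolic.
\end{thm}

For the rest of this section, $M=\partial(G,\P)$.

\subsection{Quasiconvex pairs}
We call $H\leq G$ \emph{relatively quasiconvex} if its left cosets form a null family in $G\sqcup M$. A \emph{quasiconvex pair} $(H,C)$ consists of a subgroup $H$ and a nonempty closed $H$--invariant set $C\subset M$, other than a single conical point, such that $(gC)_{gH\in G/H}$ is null.

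\begin{lem}\label{qc}
Let $(H,C)$ be a quasiconvex pair.
\begin{enumerate}
\item If $g_n\to a$, then $d(a,g_nC)\to0$. Hence $L(H)\subset C$, and $g_nC\to a$ if the cosets $g_nH$ are distinct.
\item $H\sqcup C$ is geometrically finite, and its parabolic set is $C\cap\Lambda$.
\item $H$ is relatively quasiconvex, and $C$ is the union of $L(H)$ and finitely many $H$--orbits of parabolic points.
\end{enumerate}
Conversely, if $C\neq\emptyset$ and \textup{(3)} holds, then $(H,C)$ is a quasiconvex pair.
\end{lem}

The argument for (2) is that of \cite[Proposition 4.3]{HM} and \cite[Proposition 2.3]{HPW}. Taking $C=L(H)$ shows that our quasiconvexity is Bowditch's dynamical quasiconvexity. For finitely generated $G$ this agrees with the usual definitions \cite[Theorem A]{GP}.

\begin{proof}
For (1) we may assume $g_n^{-1}\to r$. Some $x\in C$ is parabolic or different from $r$, and then $g_nx\to a$.

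Part (2) is clear if $|C|=1$, so let $|C|\geq2$. Points of $\Lambda$ are not conical for $H$. Let $z\in C$ be conical for $G$, with $g_n\to a$ and $g_nz\to b\neq a$. The images of any other point of $C$ tend to $a$. By nullity, a subsequence of $(g_n)$ lies in one coset $gH$. The elements $g^{-1}g_n$ show that $z$ is conical for $H$.

Now let $p\in\Lambda$. Only finitely many cosets $gH$ have $p\in gC$ and $gC\cap K_p\neq\emptyset$. Every coset with $p\in gC$ is moved to one of these by $G_p$. Therefore $C\cap Gp$ is a finite union of $H$--orbits. If $p\in C$, the elements $g\in G_p$ with $gC\cap K_p\neq\emptyset$ form finitely many cosets $g_iH_p$. The $H_p$--translates of the compact set $C\cap\bigcup_i g_i^{-1}K_p$ then have union $C\setminus\{p\}$.

For (3), let the cosets $g_nH$ be distinct. If $g_nh_n\to a$ and $g_nh_n'\to a'$ with $h_n,h_n'\in H$, then $g_nC$ converges to both $a$ and $a'$ by (1). So the cosets are null. The description of $C$ follows from (2).

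Conversely, assume (3). An orbit $Hp$ of a parabolic point accumulates only in $L(H)$, so $C$ is closed. Suppose $g_n\to a$ and the cosets $g_nH$ are distinct. Then $g_n\overline H\to a$, and so $g_nh_np\to a$ for all $h_n\in H$ and parabolic $p$. Thus $g_nC\to a$, which proves nullity. If instead $g_n\to a$ within one coset $gH$, then $a\in gL(H)\subset gC$. When $C=\{z\}$, both cases give $g_nz\to a$, so $z$ is not conical.
\end{proof}

\subsection{Moving disjoint sets apart}

\begin{lem}\label{metric}
There is a metric on $M$ such that, whenever $g_n^{-1}\to r$, the Lipschitz constants of $g_n$ on each compact subset of $M\setminus\{r\}$ tend to $0$.
\end{lem}

\begin{proof}
If $|L(G)|\leq1$, the compact sets in question are finite and any metric works. Otherwise take a space $X$ as in (F3). For each $p\in M\setminus L(G)$, equivariantly add a vertex, join it by unit edges to a finite $G_p$--orbit in $X$, and attach a ray at it. The new space is proper and hyperbolic, with boundary $M$. Fix a base point $o$. Up to a bounded error,
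\[
(g_nx\mid g_ny)_o=(x\mid y)_o+d(o,g_n^{-1}o)-(x\mid g_n^{-1}o)_o-(y\mid g_n^{-1}o)_o .
\]
The last two terms are bounded for $x,y$ in a compact set missing $r$. So any visual metric works.
\end{proof}

The next lemma will take the place of the fullness hypothesis in \cite{Dah03}.

\begin{lem}\label{apart}
Let $\mathcal C$ be an invariant null family of nonempty closed subsets of $M$. There is $\epsilon>0$ such that any disjoint $C,D\in\mathcal C$ satisfy $d(gC,gD)\geq\epsilon$ for some $g\in G$.
\end{lem}

\begin{proof}
The statement does not depend on the metric, so we use that of Lemma~\ref{metric}. If it fails, there are disjoint $C_n,D_n\in\mathcal C$ with $\delta_n=d(C_n,D_n)\to0$ and $d(gC_n,gD_n)\leq2\delta_n$ for all $g$. We may assume that each sequence is constant or converges to a point. They are not both constant, so say $D_n\to z$. If $z\in D_n$ infinitely often, then for those $n$ we have $z\notin C_n$ and $d(z,C_n)\to0$, whence $C_n\to z$. After a swap and a subsequence, we may therefore assume that $D_n\to z$ and $z\notin D_n$.

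It suffices to find $\eta>0$ and $h_n\in G$ such that, for large $n$, the map $h_n^{-1}$ is $\frac13$--Lipschitz on the $\eta$--neighborhood of $h_nD_n$. Indeed, this gives $d(h_nC_n,h_nD_n)\geq\min(\eta,3\delta_n)$, a contradiction.

If $z$ is conical, take $g_k\to a$ with $g_kz\to b\neq a$, and let $\eta=d(a,b)/3$. Fix $k$ so large that $d(g_kz,b)<\eta$ and $g_k^{-1}$ is $\frac13$--Lipschitz on the closed $2\eta$--ball about $b$. Put $h_n=g_k$.

If $z$ is parabolic, choose $h_n\in G_z$ so that $h_nD_n$ meets $K_z$. By nullity, the sets $h_nD_n$ lie in a compact set $K$ missing $z$. Since $D_n\to z$, the $h_n$ leave every finite set, so $h_n\to z$. Put $\eta=d(z,K)/2$.
\end{proof}

\section{Joining compacta along closed sets}\label{sec:limit}

In this section we construct the limit of a tapering tree system and show how to recognize it (Theorem~\ref{recognition}). Trees have at least one edge. An oriented edge $e$ has terminal vertex $t(e)$ and reverse $\bar e$. Vertices, edges and ends on the same side as $t(e)$ are \emph{beyond} $e$. The \emph{successors} of $e$ are the edges other than $\bar e$ that leave $t(e)$.

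\begin{defn}
A \emph{tree system} $\Theta$ over $T$ consists of a compactum $M_v$ for each vertex, and a nonempty compactum $M_e=M_{\bar e}$ for each edge, embedded in the spaces of both endpoints. The edge spaces at each vertex are required to form a null family.

Gluing along the embeddings gives a set $M_T$ containing each $M_v$ and $M_e$. For $x\in M_T$, the vertices and edges whose spaces contain $x$ form a subtree $T_x$. The system is \emph{tapering} if $T_x\cap T_y$ contains no ray whenever $x\neq y$.
\end{defn}

Let $\Theta$ be tapering. Following \cite{Sri}, we call an end \emph{redundant} if it is an end of some $T_x$. The point $x$ is then unique. Let $\partial_0T$ be the set of the other ends, and put
\[
Z=\bigsqcup_vM_v\sqcup\partial T,\qquad M_\Theta=M_T\sqcup\partial_0T .
\]
Let $q\colon Z\to M_\Theta$ be the natural surjection, which sends each end of $T_x$ to $x$. Let $Z_e$ be the part of $Z$ lying over vertices and ends beyond $e$. The set $H_e=q(Z_e)$ is a \emph{half}.

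To metrize $Z$, choose metrics with $\sum_v\diam M_v<\infty$. For each edge choose a point of $M_e$ and join its two copies by a segment of length $\ell_e>0$, where $\sum_e\ell_e<\infty$. Measure distances in $Z$ by adding lengths along the unique, possibly infinite, chain of segments and vertex spaces. Then:
\begin{enumerate}
\item[(Z1)] Each $Z_e$ is open and closed. The sets $Z_e$ along a ray form a neighborhood basis at its end.
\item[(Z2)] If $e_n$ are distinct edges leaving $v$, then $\diam(Z_{e_n}\cup M_{e_n})\to0$, where $M_{e_n}$ is taken inside $M_v$.
\end{enumerate}
Any sequence in $Z$ has a subsequence that stays in one vertex space, or lies beyond distinct edges leaving one vertex, or eventually lies in each $Z_e$ along a ray. In each case a further subsequence converges, so $Z$ is compact. The \emph{limit} of $\Theta$ is $M_\Theta$ with the quotient topology.

\begin{prop}
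The limit $M_\Theta$ is a compactum in which each $M_v$ embeds.
\end{prop}

\begin{proof}
It suffices to show that the equivalence relation defined by $q$ is closed. Let $z_n\to z$ and $z_n'\to z'$, with $z_n\neq z_n'$ and $q(z_n)=q(z_n')=x_n$. Then $x_n\in M_T$.

Observe that if $z\in M_v$ and $x_n\in M_v$ for all $n$, then $x_n\to z$ in $M_v$. Indeed, either $z_n$ is the copy of $x_n$ in $M_v$, or $z_n\in Z_{e_n}$ and $x_n\in M_{e_n}$ for an edge $e_n$ leaving $v$. Each edge occurs finitely often by (Z1), so (Z2) applies.

Suppose $z$ and $z'$ lie over different points of $T\cup\partial T$. For each edge $e$ between them, (Z1) gives $x_n\in M_e$ for large $n$. Pass to a subsequence converging to a point $y$ in one such edge space. Consecutive edge spaces are closed in a common vertex space, so $x_n\to y$ in all of them. Then $q(z)=y$, by the definition of $q$ if $z$ is an end and by the observation otherwise. Likewise $q(z')=y$.

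If $z$ and $z'$ lie over the same end they are equal, so suppose $z,z'\in M_v$. If $x_n\in M_v$ infinitely often, the observation gives $z=z'$. Otherwise $z_n$ and $z_n'$ eventually lie beyond the same edge $e_n$ leaving $v$, and $z=z'$ by (Z1) and (Z2).
\end{proof}

\begin{defn}
A \emph{system of halves} on a compactum $M$ is a family of closed sets $H_e$, indexed by the oriented edges of $T$, such that:
\begin{enumerate}
\item[(H1)] $H_e\cup H_{\bar e}=M$ and $H_e\cap H_{\bar e}\neq\emptyset$.
\item[(H2)] $H_{e'}\subset H_e$ for each successor $e'$ of $e$.
\item[(H3)] The sets $H_e$ with $e$ pointing away from a fixed vertex form a null family.
\end{enumerate}
The choice of vertex in (H3) does not matter.
\end{defn}

\begin{thm}\label{recognition}
The halves of $M_\Theta$ form a system of halves, and
\[
M_e=H_e\cap H_{\bar e},\qquad M_v=\bigcap_{t(e)=v}H_e .
\]
Conversely, for any system of halves on $M$, these formulas define a tapering tree system $\Theta$. The inclusions $M_v\to M$ extend to a unique homeomorphism $M_\Theta\to M$, and it preserves halves.
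\end{thm}

\begin{proof}
In $M_\Theta$, the formulas hold because each $T_x$ is connected. Conditions (H1) and (H2) are then clear. Condition (H3) holds because the corresponding sets $Z_e$ are null and $q$ is uniformly continuous.

Now take a system of halves on $M$. By (H2), each edge space lies in both adjacent vertex spaces. By (H3), we obtain a tapering tree system. Define $\phi\colon Z\to M$ to be the inclusion on each $M_v$, and to send the end of a ray $e_1,e_2,\dots$ to the unique point of $\bigcap_iH_{e_i}$. Then $\phi(Z_e)\subset H_e$. So $\phi$ is continuous at ends by (Z1) and (H3), and at points of $M_v$ by (Z1), (Z2) and (H3).

To see that $\phi$ is onto, fix $x\in M$ and start at any vertex $v$. If $x\notin M_v$, cross an edge $e$ leaving $v$ with $x\notin H_{\bar e}$, and repeat. Since $x\in H_e$, we never backtrack. We reach a vertex whose space contains $x$, or follow a ray whose end maps to $x$.

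The map $\phi$ is constant on fibers of $q$. If distinct points $z,z'$ both map to $x$, then $x$ lies in every edge space between them, so $q(z)=q(z')$. Thus $\phi$ induces a continuous bijection $M_\Theta\to M$, which is a homeomorphism. It is unique since $M_T$ is dense. Finally, $H_e\cap\phi(Z_{\bar e})\subset M_e\subset\phi(Z_e)$, so $\phi(Z_e)=H_e$.
\end{proof}

In particular, the topology of $M_\Theta$ does not depend on our choices, and automorphisms of $\Theta$ act on $M_\Theta$ by homeomorphisms.

\section{Combining Bowditch boundaries along quasiconvex pairs}\label{sec:comb}

In this section we prove Theorem~A. We first show that the action on the limit is a convergence action, and then determine the type of each point.

\begin{defn}\label{geometric}
Let $G$ act on a tree system $\Theta$, so that the action on $T$ has no inversions and a finite quotient. We call $\Theta$ \emph{geometric} if the following hold.
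\begin{enumerate}
\item Each $G_v\sqcup M_v$ is given a geometrically finite topology, compatibly with conjugation by $G$.
\item For each edge $e$, the pair $(G_e,M_e)$ is quasiconvex at both endpoints, and the two induced topologies on $G_e\sqcup M_e$ agree.
\end{enumerate}
\end{defn}

By (F1), the topologies agree automatically unless $G_e$ is infinite and $|M_e|=2$. By Lemma~\ref{qc}(2), a point $p\in M_T$ that is parabolic in one vertex space is parabolic in all those containing it. We then call $p$ \emph{parabolic} and $T_p$ its \emph{parabolic tree}. Parabolic trees are indexed by their points. There are finitely many orbits of pairs $(v,p)$ with $p\in M_v$ parabolic.

In the next four lemmas, $\Theta$ is geometric and tapering, and $|M_T|\geq3$.

\begin{lem}\label{vertexconv}
Suppose $g_n\to a$ and $g_n^{-1}\to r$ in $G_v\sqcup M_v$. If $x_n\to x\neq r$ in $M_\Theta$, then $g_nx_n\to a$.
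\end{lem}

\begin{proof}
Otherwise we may assume that $g_nx_n\to x'\neq a$. Choose $z_n\in q^{-1}(x_n)$. By (C), only finitely many $z_n$ lie in $M_v$. So we may assume $z_n\in Z_{e_n}$, where $e_n$ leaves $v$ and each of the sequences $(e_n)$ and $(g_ne_n)$ is constant or injective. We use (H3) to exclude three cases.

If both are injective, then $M_{e_n}\to x$ and $g_nM_{e_n}\to x'$, contrary to (C). If $e_n=e$ and $(g_ne)$ is injective, then $g_nM_e\to a$ by Lemma~\ref{qc}(1), so $x'=a$. If $g_ne_n=e$ and $(e_n)$ is injective, then $M_{e_n}=g_n^{-1}M_e\to r$, so $x=r$.

Hence $e_n=e$ and $g_ne$ are both constant. Replace $g_n,a,x'$ by $g_1^{-1}g_n,g_1^{-1}a,g_1^{-1}x'$. This leaves $r$ unchanged, and now $g_n\in G_e$. So $a,r\in M_e$, and the same limits hold at the vertex $t(e)$. We have $r,x\in H_e$, and we may repeat the argument at $t(e)$ with the same $r$, $x$ and $z_n$. The next edge is not $\bar e$, because $z_n\in Z_e$. This produces a ray all of whose halves contain $r$ and $x$, contrary to (H3).
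\end{proof}

\begin{lem}\label{conv}
The action of $G$ on $M_\Theta$ has a convergence compactification, in which each $G_v\sqcup M_v$ embeds.
\end{lem}

\begin{proof}
Suppose the action on distinct triples is not proper. Then there are distinct $g_n$ and triples $\theta_n$ such that $\theta_n$ and $g_n\theta_n$ both converge to distinct triples. Lift $\theta_n$ to $Z$, using ends only for points of $\partial_0T$. The three underlying points of $T\cup\partial T$ have a median vertex $m_n$.

Fix a vertex $v_0$. If $m_n\neq v_0$ and $e$ is the last edge of $[v_0,m_n]$, then $H_e$ contains two points of $\theta_n$. By (H3), the $m_n$ lie in a finite set. So do the $g_nm_n$. After passing to a subsequence and multiplying on the left, all $g_n$ fix one vertex. By Lemma~\ref{vertexconv}, two points of $g_n\theta_n$ have the same limit along a subsequence, a contradiction.

Now (F1) gives the compactification. Let $g_n\in G_v$ be such that $(g_n,g_n^{-1})$ tends to $(a,r)$ in $G_v\sqcup M_v$ and to $(a',r')$ in $G\sqcup M_\Theta$. Applying $g_n$ to a point outside $\{r,r'\}$ gives $a=a'$. So the inclusion is continuous.
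\end{proof}

In particular, conical points of vertex spaces are conical in $M_\Theta$.

\begin{lem}\label{parabolic}
If $p\in M_T$ is parabolic, then $G_p$ acts cocompactly on $M_\Theta\setminus\{p\}$, and $p$ is not conical in $M_\Theta$.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_m$ represent the $G_p$--orbits of vertices of $T_p$. Choose compact sets $K_i$ with $(G_p\cap G_{v_i})K_i=M_{v_i}\setminus\{p\}$. Let $K$ be the union of the $K_i$ and of all halves $H_e$ such that $e$ leaves some $v_i$ and $M_e$ meets $K_i$ and misses $p$. Then $K$ misses $p$, and it is compact by (H3). Every point other than $p$ lies in a vertex space of $T_p$, or in a half $H_e$ with $e$ leaving $T_p$. In the second case $M_e$ is nonempty and misses $p$. In either case $G_p$ moves the point into $K$.

Suppose $g\in G_p$ is loxodromic, with fixed points $p$ and $y$. If $y\in M_T$ and $T_p\cap T_y\neq\emptyset$, this intersection is finite by (H3). Otherwise $T_p$ has a unique vertex nearest to $T_y$, or to the end $y$. Either way, a positive power $h$ of $g$ fixes a vertex $v$ of $T_p$. Since $p$ is parabolic in $M_v$, we have $h^{\pm n}\to p$. By Lemma~\ref{conv} this also holds in $G\sqcup M_\Theta$, a contradiction.

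So if $G_p$ is infinite, (F2) shows that $p$ is not conical. If $G_p$ is finite, then $p$ is isolated. A sequence of group elements converging to $p$ would then have a subsequence that eventually sends two distinct points to $p$, by (C). So again $p$ is not conical.
\end{proof}

\begin{lem}\label{ends}
Every $\xi\in\partial_0T$ is conical in $M_\Theta$.
\end{lem}

\begin{proof}
Let $e_1,e_2,\dots$ be a ray to $\xi$. For fixed $k$, the compact sets $M_{e_k}\cap M_{e_l}$ decrease with $l\geq k$. Their intersection is empty since $\xi$ is not redundant. Let $l$ be least with $M_{e_k}\cap M_{e_l}=\emptyset$, and let $u_k$ be the initial vertex of $e_l$. Put $A_k=H_{\bar e_k}$ and $B_k=H_{e_l}$. These halves are disjoint, they point away from $u_k$, and both meet $M_{u_k}$.

Pass to a subsequence with all $u_k$ in the orbit of one vertex $u$. The nonempty sets $H_e\cap M_u$, for $e$ pointing away from $u$, form a $G_u$--invariant null family. Lemma~\ref{apart} gives $\epsilon>0$ and elements $g_k$ with $g_ku_k=u$ and
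\[
d(g_kA_k\cap M_u,\ g_kB_k\cap M_u)\geq\epsilon .
\]
By (H3), we may assume that each of $(g_kA_k)$ and $(g_kB_k)$ is constant or converges to a point of $M_u$. Their limits $A$ and $B$ are disjoint closed sets. This is clear if both are constant, and otherwise it follows from the inequality.

The $u_k$ leave every finite set, so the $g_k$ do too. We may assume $g_k\to a$, $g_k^{-1}\to r$ and $g_k\xi\to b$. Then $b\in B$. A point $y\notin\{\xi,r\}$ lies in $A_k$ for large $k$, so $a=\lim g_ky\in A$. Hence $a\neq b$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume (1). Lemmas \ref{conv}--\ref{ends} show that $M_\Theta$ is a Bowditch boundary whose parabolic points are those of $M_T$. By (H3), each $(G_e,M_e)$ is a quasiconvex pair in $M_\Theta$. This proves (3) and the final assertion.

Assume (3). By Lemma~\ref{qc}, each $(G_e,M_e)$ is a quasiconvex pair in $M$. So the edge spaces form a null family in $M$. Lemma~\ref{apart}, applied to singletons, moves any two distinct points a definite distance apart. Hence there is $k$ such that any two distinct points lie together in fewer than $k$ edge spaces. A loxodromic element fixing a segment has both limit points in every edge space of the segment. This gives (2).

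Assume (2), and suppose two distinct points lie in all edge spaces of a segment $\sigma$ of length $k$ starting at $v$. For a segment $\tau$, let $C_\tau$ be the intersection of its edge spaces. The sets $C_\tau$, for $\tau$ of length $j$ starting at $v$, form a null family. This follows by induction on $j$, since the one-edge extensions of $\tau$ give a null family of subsets of $C_\tau$. So if $H$ is the pointwise stabilizer of $\sigma$, then $(H,C_\sigma)$ is a quasiconvex pair in $M_v$.

By (2), one of the two points is conical for $G_v$. By Lemma~\ref{qc}(2) it is conical for $H$, so $|L(H)|\geq2$. By (F2), $H$ contains a loxodromic element, contrary to (2). This proves (1).
\end{proof}

\section{Decomposing along a splitting}\label{sec:split}

We now prove Theorem~B. The following proposition reduces both of our decomposition theorems to finding a system of halves.

\begin{prop}\label{halves}
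Let $G$ act on $T$ without inversions and with finite quotient. Suppose $M=\partial(G,\P)$ has an equivariant system of halves over $T$ in which no $H_e\cap H_{\bar e}$ is a single conical point. Then the associated tapering tree system is geometric, and its limit is equivariantly $M$.
\end{prop}

\begin{proof}
By (H3), the vertex spaces and the edge spaces form null families in $M$. So $(G_v,M_v)$ and $(G_e,M_e)$ are quasiconvex pairs in $M$. By Lemma~\ref{qc}(2), the topologies induced from $G\sqcup M$ satisfy Definition~\ref{geometric}. Now apply Theorem~\ref{recognition}.
\end{proof}

We also need Gerasimov's theorem on Floyd maps \cite{Ger}, in the form given in \cite[\S2]{GP}. If $G$ has a finite symmetric generating set $\Sigma$ and $|M|\geq3$, then there are $\lambda\in(0,1)$ and a compatible metric on $G\sqcup M$ with
\begin{equation}\label{floyd}
d(g,gs)\leq\lambda^{|g|}\qquad(g\in G,\ s\in\Sigma).
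\end{equation}

\begin{proof}[Proof of Theorem B]
We saw in the proof of Theorem~A that the edge groups are relatively quasiconvex in any such limit. Conversely, assume they are relatively quasiconvex. Since $G$ is finitely generated and the action is minimal, $T/G$ is finite and $T$ has no leaves. Fix a vertex $v_0$ and put
\[
A_e=\{g\in G\mid gv_0\text{ is beyond }e\}.
\]
By minimality each $A_e$ is nonempty. These sets decrease along a ray and have empty intersection, so each is infinite.

Let $D_e$ be the set of endpoints of Cayley graph edges joining $A_e$ to $A_{\bar e}$. If $g\in D_e$, then $g^{-1}e$ lies on one of the finitely many segments $[v_0,sv_0]$. Hence $D_e\subset G_eF_e$ for a finite set $F_e$. Let $H_e^+$ be the closure in $G\sqcup M$ of $A_e\cup D_e$, which is the $1$--neighborhood of $A_e$ in the Cayley graph. We claim:
\begin{equation}\label{shrink}
\text{if $g_n\to a$ and the $g_ne$ are distinct and point away from $v_0$, then }H^+_{g_ne}\to a .
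\end{equation}
Quasiconvexity gives $g_nG_e\to a$, so $D_{g_ne}\to a$ by (C). Since $1\notin A_{g_ne}$, a word geodesic from $1$ to any $h\in A_{g_ne}$ passes through some $g\in D_{g_ne}$. By \eqref{floyd}, $d(g,h)\leq\lambda^{|g|}/(1-\lambda)$. This tends to $0$ uniformly in $h$, proving \eqref{shrink}.

As $M$ has no isolated points, $G$ is dense in $G\sqcup M$. So the $H_e^+$ form an equivariant system of halves on $G\sqcup M$. Its edge spaces contain the sets $D_e$, which have at least two points. Proposition~\ref{halves} gives the last assertion of the theorem.

Now let $M$ be connected, and put $H_e=H_e^+\cap M$. The closed sets $H_e$ and $H_{\bar e}$ are nonempty and cover $M$, so they meet. We again have a system of halves. It remains to show that if $H_e\cap H_{\bar e}=\{z\}$ and $g_n\to a$, then $g_nz\to a$. If the $g_ne$ are distinct, this follows from \eqref{shrink}, applied to $e$ or $\bar e$ along subsequences. If $g_ne$ is constant, use that $g_nh\to a$ both for $h\in A_e$ and for $h\in A_{\bar e}$. Then $a$ lies in both halves of $g_ne$, so $a=g_nz$. Thus $z$ is not conical, and Proposition~\ref{halves} applies.
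\end{proof}

\section{Decomposing along parabolic cut sets}\label{sec:cuts}

In this section we prove Theorem~C. We assume that $G$ is finitely generated and that $M=\partial(G,\P)$ is connected with more than one point. Let $\Lambda'$ be the set of parabolic points that are not cut points.

Let $\B$ be the set of regular open subsets of $M$ whose frontier is a finite subset of $\Lambda'$. It is a Boolean algebra with meet $U\cap V$ and complement $U^*=M\setminus\overline U$. Its operations agree with the usual ones up to finite subsets of $\Lambda'$. Put $c(U)=|\Fr U|$. If $U$ is \emph{proper}, meaning $U\neq\emptyset,M$, then $\Fr U$ is a parabolic cut set and $c(U)\geq2$.

Two elements $U,V$ \emph{cross} if the four \emph{corners} $U\cap V$, $U\cap V^*$, $U^*\cap V$ and $U^*\cap V^*$ are all nonempty. A \emph{nested family} is a $G$--invariant set of proper elements, closed under complement, no two of which cross.

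\begin{lem}\label{oneside}
Let $S\subset\Lambda'$ be finite, let $g_n\to a$, and let $K\subset M\setminus\{a\}$ be compact. For large $n$, the set $K$ lies in one component of $M\setminus g_nS$.
\end{lem}

\begin{proof}
Assume $S\neq\emptyset$. Since its points are parabolic, $g_nS\to a$, and the translates of $S$ form a null family. We use Theorem~\ref{DH}. If $a$ is not a cut point, then $K$ lies in a compact connected subset of $M\setminus\{a\}$, which eventually misses $g_nS$.

If $a$ is a cut point, then it is parabolic and lies in no translate of $S$. Choose $h_n\in G_a$ so that $h_ng_nS$ meets $K_a$. By nullity, all these sets miss a connected neighborhood $W$ of $a$. Since $g_nS\to a$, the $h_n$ leave every finite set. So $h_n^{\pm1}\to a$, and $h_nK\subset W$ for large $n$. Then $h_n^{-1}W$ is connected, contains $K$ and misses $g_nS$.
\end{proof}

\begin{lem}\label{tree}
Let $\NN$ be a nonempty nested family with finitely many orbits, on which $c\leq n$. Then $M$ is the limit of a tapering geometric tree system whose halves are the sets $\overline U$ with $U\in\NN$. The orders of its edge groups are bounded in terms of $(G,\P)$ and $n$.
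\end{lem}

\begin{proof}
By Lemma~\ref{oneside}, for each $\epsilon>0$ only finitely many $U\in\NN$ have both $\diam U>\epsilon$ and $\diam U^*>\epsilon$. In particular, only finitely many members lie between two given members. A nested family with this property is the set of oriented edges of a tree, where complement reverses orientation and the order along paths is reverse inclusion \cite[Theorem 2.1]{Dun}.

Put $H_U=\overline U$. Conditions (H1) and (H2) are clear. Fix an edge $U_0$ at the base vertex. If $U$ points away from that vertex, then $U^*$ contains $U_0$ or $U_0^*$. So $\diam U^*$ is bounded below, and (H3) follows. To remove inversions, subdivide each edge and give both new edges the same halves. Proposition~\ref{halves} now applies.

An edge group preserves a set of between $2$ and $n$ parabolic points. So a subgroup of index at most $n^2$ fixes two parabolic points $p\neq p'$. After translation, $p$ is one of finitely many orbit representatives and $p'\in K_p$. The subgroup then lies in the finite set $\{g\in G_p\mid gK_p\cap K_p\neq\emptyset\}$.
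\end{proof}

To find a large nested family, we refine $c$ by Bergman's norm \cite{Ber} and argue as for the thin cuts of Dicks--Dunwoody \cite[Chapter II]{DD}. The majority rule that takes us from $M$ to $G$ is used in \cite{CM,HM}. We order integer sequences lexicographically.

\begin{lem}\label{weight}
There is a $G$--invariant function $\omega$ from $\B$ to a well-ordered set of integer sequences such that $\omega(U)$ begins with $c(U)$, $\omega(U^*)=\omega(U)$, and
\[
\omega(U\cap V)+\omega(U^*\cap V^*)<\omega(U)+\omega(V)\qquad\text{whenever $U$ and $V$ cross.}
\]
\end{lem}

\begin{proof}
Fix a locally finite Cayley graph. For a finite set $E$ of edges, let $b_i(E)$ count the edge paths of length $i$ that traverse $E$ an odd number of times. Put $b(E)=(b_1(E),b_2(E),\dots)$.

We recall why these sequences are well-ordered. Suppose $b(E_n)$ strictly decreases. Each coordinate is eventually constant, and the limit $\beta$ is less than every $b(E_n)$. The sizes $|E_n|=b_1(E_n)/2$ are bounded. After passing to a subsequence, $E_n$ is therefore a disjoint union of translates of fixed sets $F_1,\dots,F_m$, at mutual distances tending to infinity. Then $b_i(E_n)\leq\sum_jb_i(F_j)$ for all $i$, with equality for each fixed $i$ once $n$ is large. So $b(E_n)\leq\beta$, a contradiction.

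Let $\delta A$ be the set of edges joining $A\subset G$ to its complement. Say that $A$ \emph{represents} $U\in\B$ if $\delta A$ is finite and the following holds for all but finitely many $a\in M$: if $g_n\to a$, then for large $n$ we have $g_n\in A$ exactly when $a\in U$. This relation respects translation, complement and intersection. A representative of a nonempty set is nonempty.

Representatives exist. Fix distinct $x_1,x_2,x_3\in M$, and let $A$ consist of those $g$ for which at least two of the $gx_i$ lie in $U$. By (C), the condition on limits holds for $a\notin\Fr U$. Suppose $\delta A$ contains infinitely many edges $(g_n,g_ns)$, where we may fix $s$ and assume $g_n^{-1}\to r$. Let $K$ consist of those points $x_i$ and $sx_i$ that differ from $r$. By Lemma~\ref{oneside}, for large $n$ the set $g_nK$ lies in $U$ or in $U^*$. So $g_n$ and $g_ns$ are both in $A$ or both outside it, a contradiction.

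Let $\omega(U)$ be $c(U)$ followed by the least value of $b(\delta A)$ over representatives $A$ of $U$. It remains to check the inequality. A point of $\Fr(U\cap V)$ or $\Fr(U^*\cap V^*)$ lies in $\Fr U\cup\Fr V$, and a point of both lies in $\Fr U\cap\Fr V$. Hence
\[
c(U\cap V)+c(U^*\cap V^*)\leq c(U)+c(V).
\]
Let $A,B$ be minimizing representatives of crossing sets $U,V$. Note that $b_i(\delta A)$ counts paths with exactly one endpoint in $A$. Therefore
\[
b_i(\delta A)+b_i(\delta B)-b_i(\delta(A\cap B))-b_i(\delta(A\cup B))
\]
is twice the number of paths of length $i$ with one endpoint in $A\setminus B$ and the other in $B\setminus A$. Both sets are nonempty, so this number is positive for some $i$.
\end{proof}

Call $U\in\B$ \emph{irreducible} if it does not lie in the subalgebra generated by the elements of smaller weight $\omega$.

\begin{lem}\label{irreducible}
The irreducible elements form a nested family. Each $U\in\B$ is a Boolean combination of irreducible elements $V$ with $c(V)\leq c(U)$.
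\end{lem}

\begin{proof}
The second assertion follows by induction on $\omega$. For the first, suppose irreducible elements $U,V$ cross, with $\omega(U)\leq\omega(V)$. Apply Lemma~\ref{weight} to each of the two pairs of opposite corners. In each pair, either both corners have weight less than $\omega(V)$, or one has weight less than $\omega(U)$.

If the first alternative holds for some pair, then three corners have weight less than $\omega(V)$. Two of them have join $V$ or $V^*$. Otherwise two adjacent corners have weight less than $\omega(U)$, and their join is one of $U,U^*,V,V^*$. Both cases contradict irreducibility.
\end{proof}

A graph of groups is \emph{reduced} if no edge with distinct endpoints has the same group as one of its endpoints. Linnell's theorem \cite{Lin} bounds the number of edges in a reduced splitting of a finitely generated group over subgroups of order at most $k$, in terms of the group and $k$.

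\begin{lem}\label{finite}
If $c$ is bounded on a nested family $\NN$, then the subalgebra generated by $\NN$ is generated by finitely many of its orbits.
\end{lem}

\begin{proof}
Exhaust $\NN$ by nested families $\NN_1\subset\NN_2\subset\cdots$ with finitely many orbits. Let $T_i$ be the trees of Lemma~\ref{tree}, and let $k$ bound the orders of their edge groups. For a finite graph of groups with finite edge groups, put
\[
\chi=\sum_e|G_e|^{-1}-\sum_v|G_v|^{-1},\qquad\text{where }\infty^{-1}=0 .
\]
The edge collapses that make a graph of groups reduced do not change $\chi$. So $\chi(T_i/G)$ is bounded above by Linnell's theorem.

The tree $T_i$ is obtained from $T_{i+1}$ by collapsing a subtree $Y_v$ to each vertex $v$. Hence
\[
\chi(T_{i+1}/G)-\chi(T_i/G)=\sum_{v\in T_i/G}\bigl(\chi(Y_v/G_v)+|G_v|^{-1}\bigr).
\]
Reduce $Y_v/G_v$. If no edge remains, the summand is $0$ and $G_v$ fixes a vertex of $Y_v$. Otherwise $G_v$ is infinite. A subgraph with one edge then has $\chi=|G_e|^{-1}(1-1/\alpha-1/\beta)$ for indices $\alpha,\beta\geq2$, or $\chi=|G_e|^{-1}(1-1/\alpha)$ if it is a loop. Adding the remaining edges one at a time, keeping the subgraph connected, raises $\chi$ by at least $1/(2k)$ each time. So each summand is of one of three types:
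\begin{enumerate}
\item[(a)] It is at least $1/(6k)$.
\item[(b)] It is $0$, the group $G_v$ is infinite, and all vertex stabilizers of $Y_v$ are finite.
\item[(c)] It is $0$, and $G_v$ fixes a vertex $y$ of $Y_v$. The other vertices of $Y_v$ then have finite stabilizers.
\end{enumerate}
Type (a) occurs for only finitely many $i$. After that, the number of orbits of vertices with infinite stabilizer never increases, and it drops whenever (b) occurs. So for large $i$ only (c) occurs.

For such $i$, let $e$ be an edge of $Y_v$ pointing away from $y$, and let $Y'$ be the part of $Y_v$ beyond $e$. An element taking a vertex of $Y'$ into $Y'$ lies in the finite group $G_e$. So $Y'$ is finite and its vertices have finite stabilizers. They therefore have finite valence in $T_{i+1}$ and finite vertex spaces. It follows that $H_e$ is the union of a finite set and finitely many sets $\overline U$ with $U\in\NN_i$. Members of $\B$ that differ by a finite set are equal. Thus $\NN_{i+1}$ and $\NN_i$ generate the same subalgebra.
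\end{proof}

\begin{proof}[Proof of Theorem C]
For each $j\leq n$, apply Lemma~\ref{finite} to the irreducible elements with $c\leq j$. Let $\NN$ consist of the finitely many orbits obtained and their complements. By Lemma~\ref{irreducible}, $\NN$ is nested, and each $U\in\B$ with $c(U)\leq n$ is a Boolean combination of elements $V\in\NN$ with $c(V)\leq c(U)$.

Let $S$ be a parabolic cut set with $|S|\leq n$, and let $W$ be a component of $M\setminus S$. By local connectedness, $W$ is open with frontier in $S$. The interior $U$ of $\overline W$ is then a proper element of $\B$, with $W\subset U\subset W\cup S$ and $c(U)\leq|S|$. In particular, $\NN$ is nonempty. The tree system of Lemma~\ref{tree} satisfies (1) and (2).

If $W$ contains exactly one of two conical points, so does one of the halves in (2). Its edge space contains neither point, and hence separates them.
\end{proof}

The following example shows that Theorem~C does not extend to infinite closed sets of parabolic points.

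\begin{exmp}\label{triangle}
Let $G$ be a cocompact Fuchsian triangle group, let $\ell$ be the axis of a hyperbolic element, and let $\P$ consist of the conjugates of its stabilizer. Then $M$ is obtained from the circle by identifying the two endpoints of each translate of $\ell$. The group $G$ has no nontrivial splitting \cite[\S I.6]{Ser}, so $M$ has no cut points. See \cite[\S2]{HW} for both statements about $M$.

Let $S$ consist of the parabolic points of $\ell$ and of its translates that cross $\ell$. These translates fall into finitely many orbits under the stabilizer of $\ell$. So $S$ is countable and closed, and accumulates only at the point of $\ell$. Remove the preimage of $S$ from the two open arcs bounded by the endpoints of $\ell$. What remains is two disjoint nonempty open sets, each saturated for the identification. Hence $S$ separates $M$.
\end{exmp}

\section{Connectivity of the combined boundary}\label{sec:conn}

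In this section we prove Theorem~D and its counterpart for larger edge spaces. The arguments are modeled on the use of Whitehead graphs for line patterns in free groups \cite{CM}.

A \emph{coloring} of a space is a continuous map to $\{0,1\}$. A closed set separates two points if some coloring of its complement distinguishes them. In a locally connected space this is the usual notion. Throughout, $\Theta$ is tapering, and $X$ is either empty or a single point $x\in M_T$.

\begin{lem}\label{paste}
Let $R$ be a single vertex or a subtree of $T_x$. Suppose we are given colorings of $M_v\setminus X$ for all $v\in R$, and of $H_e\setminus X$ for some edges $e$ leaving $R$, which agree on edge spaces. Suppose that $H_e$ has only one color whenever $M_e$ misses $X$ and has only one color. Then together they form a coloring of the union.
\end{lem}

\begin{proof}
Each piece is closed in the union. So it suffices to consider $y_n\to y\notin X$ with the $y_n$ in distinct pieces. Suppose these pieces are attached at distinct vertices $v_n$ of $R$. Fix $v_0\in R$. The half of the last edge of $[v_0,v_n]$ contains $y_n$ and $x$, so $y=x$ by (H3), which is excluded.

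We may therefore assume $y_n\in H_{e_n}$ for distinct edges $e_n$ leaving one vertex $v$. Then $M_{e_n}\to y$ in $M_v$. For large $n$, the set $M_{e_n}$ misses $X$ and has the color of $y$. So $y_n$ has that color too.
\end{proof}

\subsection{Pairs}

\begin{proof}[Proof of Theorem D]
The tree system is tapering, since two edge spaces at a white vertex share at most one point. So $\partial(G,\P)=M_\Theta$ by Theorem~A. The kettlebell space of a red vertex consists of at least two arcs with common endpoints, so it is connected without cut points. For $X\subset M_v$, a coloring of $M_v^*\setminus X$ amounts to a coloring of $M_v\setminus X$ that is constant on each edge space missing $X$. For $M_v^*(e)\setminus X$ the same holds with $M_e$ exempted.

Suppose every kettlebell space is connected without cut points. Then every $M_v^*(e)$ is connected. We claim that every half $H_e$ is connected. Take a coloring of $H_e$. By (H3), only finitely many edge spaces at or beyond $e$ have two colors. If there are any, let $e'$ be a farthest one, with far endpoint $v$. We get a nonconstant coloring of $M_v^*(e')$, which is impossible. So the coloring is constant on each of these edge spaces, hence on each vertex space beyond $e$, and hence on $H_e$ by density.

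Thus $M_\Theta$ is connected. The complement of a point of $\partial_0T$ is an increasing union of halves, so it is connected. Now take a coloring of $M_\Theta\setminus\{x\}$ with $x\in M_T$. It is constant on each half leaving $T_x$. For $v\in T_x$ it therefore induces a coloring of $M_v^*\setminus\{x\}$, and so is constant on $M_v\setminus\{x\}$. Every edge space has a point other than $x$, so all these constants agree. Hence $x$ is not a cut point.

Conversely, suppose $M_\Theta$ is connected without cut points. For $X\subset M_v$, a coloring of $M_v^*\setminus X$ gives one of $M_\Theta\setminus X$, by using a constant on each half leaving $v$ (Lemma~\ref{paste}). So $M_v^*$ is connected and has no cut point in $M_v$. Suppose an interior point of the arc of $e$ is a cut point. Then some coloring of $M_v^*(e)$ distinguishes the points $a,b$ of $M_e$. It induces colorings of $M_v^*\setminus\{a\}$ and $M_v^*\setminus\{b\}$, which must both be constant. This forces $M_v=\{a,b\}$. But then the arc of another edge at $v$ joins $a$ to $b$, a contradiction. This proves (1).

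For (2), let $M_w=\{a,b\}$. The halves leaving $w$ are connected, cover $M_\Theta$ and meet pairwise in $M_w$. Each is larger than $M_w$, and there are finitely many and at least two of them. So $M_w$ is a cut pair. A set disjoint from $M_w$ separates $a$ from $b$ exactly when it does so in each of these halves. A pair can do this if and only if there are just two halves, each containing a point that separates $a$ from $b$ in it.

It remains to compare $H_e$ with $M_v^*(e)$, where $e=(w,v)$. If $z\in M_v$ separates $a$ from $b$ in $M_v^*(e)$, then it does so in $H_e$, by Lemma~\ref{paste}. Conversely, suppose a coloring of $H_e\setminus\{z\}$ distinguishes $a$ from $b$. It is constant on each successor half missing $z$. If $z\in M_v$, it therefore induces a coloring of $M_v^*(e)\setminus\{z\}$. Otherwise $z$ lies in just one successor half $H_{e'}$. Choose $z'\in M_{e'}\setminus M_w$. The coloring then induces one of $M_v^*(e)\setminus\{z'\}$, which distinguishes $a$ from $b$.
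\end{proof}

\begin{exmp}
Suppose each white vertex space has three points, and its three pairs are the edge spaces. The kettlebell spaces are circles, so the boundary is connected without cut points. A pair $M_w$ is inseparable exactly when $w$ has valence at least three. Valence three occurs in the example $\Z/3*\Z/3*\Z/3$ of \cite{HW}. Valence two occurs for $\mathrm{PSL}_2(\Z)$ acting on the Farey tessellation, where the boundary is a circle. In particular, the inseparability conclusion of \cite[Theorem A$'$]{Sri} needs a further hypothesis, and Theorem~D supplies it.
\end{exmp}

\subsection{Finite edge spaces of any size}
Now let $\Theta$ be geometric and tapering, with $|M_T|\geq3$ and $2\leq|M_e|\leq n$ for all $e$. Let $m$ be the number of orbits of oriented edges.

Let $\A_e^0$ consist of the constant colorings of $M_e$. Let $\A_e^{k+1}$ consist of the restrictions to $M_e$ of those colorings of $M_{t(e)}$ that restrict into $\A^k_{e'}$ for every successor $e'$. These are equivariant Boolean algebras of subsets of $M_e$, and they increase with $k$. Each can grow at most $n-1$ times, and the process stops as soon as none grows. So they reach stable values $\A_e$ within $mn$ steps.

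For $x\in M_T$ we define sets of colorings of $M_e\setminus\{x\}$. If $x\notin M_e$, put $\A^k_{e,x}=\A_e$ for all $k$. If $x\in M_e$, let $\A^0_{e,x}$ consist of all colorings. Let $\A_{e,x}^{k+1}$ consist of the restrictions of those colorings of $M_{t(e)}\setminus\{x\}$ that restrict into $\A^k_{e',x}$ for every successor $e'$. These algebras decrease with $k$. There are at most $mn$ orbits of pairs $(e,x)$ with $x\in M_e$, so they reach stable values $\A_{e,x}$ within $mn^2$ steps.

\begin{thm}\label{recursion}
The boundary $M_\Theta$ is disconnected if and only if some $M_v$ has a nonconstant coloring that restricts into $\A_e$ for all $e$ leaving $v$.

If $M_\Theta$ is connected, it has a cut point if and only if, for some $v$ and some parabolic $x\in M_v$, the space $M_v\setminus\{x\}$ has a nonconstant coloring that restricts into $\A_{e,x}$ for all $e$ leaving $v$.
\end{thm}

Up to the action of $G$, there are only finitely many $v$ and $(v,x)$ to examine.

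\begin{proof}
First, $\A_e$ consists of the colorings of $M_e$ that extend to $H_e$. Members of $\A_e^k$ extend by induction on $k$ and Lemma~\ref{paste}, where we always extend a constant coloring by a constant. Conversely, by (H3) a coloring of $H_e$ is constant on every edge space $k$ steps beyond $e$, for some $k$. It therefore restricts into $\A_e^k$.

Second, if $e$ starts at a vertex of $T_x$, then $\A_{e,x}$ consists of the colorings that extend to $H_e\setminus\{x\}$. For $x\notin M_e$ this is the first statement. For $x\in M_e$, a coloring that extends lies in every $\A^k_{e,x}$, by induction on $k$. Conversely, stability lets us extend a member of $\A_{e,x}$ one vertex at a time over the part of $T_x$ beyond $e$. We then extend over the halves leaving $T_x$ and apply Lemma~\ref{paste}.

By Lemma~\ref{paste} again, the colorings of $M_v\setminus X$ satisfying the stated restrictions are exactly those that extend to $M_\Theta\setminus X$. A coloring of $M_\Theta$ that is constant on every vertex space is constant. This gives the first assertion.

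Now let $M_\Theta$ be connected. By Theorem~\ref{DH}, only parabolic points $x$ can be cut points. It remains to show that a coloring of $M_\Theta\setminus\{x\}$ is constant if it is constant on each $M_v\setminus\{x\}$ with $v\in T_x$. These constants agree because $|M_e|\geq2$. If $e$ leaves $T_x$, the coloring of $H_e$ is constant on $M_e$. It therefore extends to $M_\Theta$ by a constant on $H_{\bar e}$, and so is constant on $H_e$.
\end{proof}

We finish by showing that, once triples occur, the answer depends on the gluing maps.

\begin{exmp}\label{free}
Let $T$ be the Cayley tree of the free group on $a,b$. Take the axes of all conjugates of $a^2b^3$, or else those of all conjugates of $a^2b^2$ and $b$. Let $M_v$ and $M_e$ be the sets of axes through $v$ and $e$. Both choices give tapering geometric tree systems with trivial vertex groups. Label an axis through $v$ by the two letters it reads there. In both systems $M_v=\{aa,ab,ba,bb,bb'\}$, where $bb'$ is the second axis reading $bb$, and the edge spaces at $v$ are
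\[
\{aa,ba\},\quad\{aa,ab\},\quad\{ab,bb,bb'\},\quad\{ba,bb,bb'\}.
\]
A coloring that is constant on any three of these sets is constant. So each $\A_e$ consists of constants, and both boundaries are connected.

Let $x\in M_v$, and consider colorings of $M_v\setminus\{x\}$ that are constant on the two edge spaces missing $x$. If $x$ reads $aa$, $ab$ or $ba$, every such coloring is constant. If $x$ reads $bb$, there is exactly one nonconstant coloring up to exchanging the colors. It is nonconstant on both edge spaces containing $x$, each of which has two other points. So it continues along $T_x$ exactly when $x$ reads $bb$ at every vertex. By Theorem~\ref{recursion}, the first boundary has no cut points, while the axis of $b$ is a cut point of the second.
\end{exmp}

\end{document}
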